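\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\vr}{{\rm v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dz}{\partial_z}
\newcommand{\dxx}{\partial^2_x}

\title{A verification proof for second order stochastic target problems with market impact}
\author{Claude}
\date{Autonomous unpublished manuscript}

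\begin{document}
\maketitle

\begin{abstract}
Bouchard, Loeper, Soner and Zhou showed that the super-hedging price of a covered option under general market impact solves a fully nonlinear parabolic equation, and that smooth payoffs can be hedged perfectly. We give a short proof. The lower bound on the price comes from a verification argument: we subtract from the hedging error a small function of the error on the delta, and change the drift. This replaces the weak formulation, the dynamic programming principle, the small time analysis of double stochastic integrals and the comparison of viscosity solutions. It applies to any bounded measurable gamma. Two points of the original statement have to be corrected, as we show by examples.
\end{abstract}

\section{Introduction}

In the models of \cite{BLZ1,BLZ2,Lo}, the trades of a hedger have a permanent effect on the price of the underlying. For covered options, whose initial and final stock positions are exchanged at market value, Bouchard, Loeper, Soner and Zhou \cite{BLSZ} put these models in an abstract form. The stock price $X$, the number of shares $Y$ and the wealth $V$ follow
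\begin{equation}\label{eq:dyn}
\begin{aligned}
dX_s&=\mu(s,X_s,\gamma_s,b_s)\,ds+\sigma(s,X_s,\gamma_s)\,dW_s,& X_t&=x,\\
dY_s&=b_s\,ds+\gamma_s\,dX_s,& Y_t&=y,\\
dV_s&=F(s,X_s,\gamma_s)\,ds+Y_s\,dX_s,& V_t&=v.
\end{aligned}
\end{equation}
The hedger chooses $(y,b,\gamma)$, and $F$ is finite only for $\gamma<\bar\gamma$. Let $\vr(t,x)$ be the infimum of the initial wealths $v$ from which $V_T\ge g(X_T)$ can be achieved. The main result of \cite{BLSZ}, Theorem 3.5 there\footnote{All numbers and comments concerning \cite{BLSZ} refer to the arXiv version of June 2018.}, states that $\vr$ is a continuous viscosity solution of
\begin{equation}\label{eq:pde}
\min\{-\dt\vr-\bar F(\cdot,\dxx\vr)\,,\ \bar\gamma-\dxx\vr\}=0\quad\text{on }[0,T)\times\R,
\end{equation}
where
\[
\bar F(t,x,z):=\tfrac12\sigma^2(t,x,z)z-F(t,x,z).
\]
The terminal value is the face-lift $\hat g$ of $g$, which can be replicated when it is smooth. No convexity of $\bar F$ is required.

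A smooth solution gives a hedge by It\^o's formula. The difficulty is to show that no other strategy is cheaper. For this, \cite{BLSZ} follows \cite{BLZ2,CST1}. The problem is relaxed to a weak formulation, whose value is shown to be lower semicontinuous and to satisfy one half of a geometric dynamic programming principle. The small time behavior of double stochastic integrals \cite{CST2} turns this into a viscosity supersolution property, and a comparison theorem based on Ishii's lemma concludes. The smooth solutions are built by the continuity method. Bouchard and Tan \cite{BT} later obtained perfect hedges from a dual control problem, under a structure condition on $(\sigma,F)$, but they refer to \cite{BLSZ} for minimality. We know of no other proof of the theorem.

We compare a strategy directly with a smooth solution. Let $Z$ be the error on the wealth and $\Delta$ the error on the delta. We exhibit a function $\psi$ with $0\le\psi\le\eta$, and an equivalent measure under which the drift of $Z-\psi(\Delta)$ is at most $C\eta$. Since $\eta$ is arbitrary, $Z_T\ge0$ forces $Z\ge0$ at all times, see Proposition \ref{prop:key}. A second change of drift shows that a strategy which super-hedges $g$ also super-hedges $\hat g$, see Proposition \ref{prop:lift}. Smooth solutions are obtained by solving a truncated equation for the gamma, which is quasilinear, and integrating once in time. Besides It\^o's formula, Girsanov's theorem and the stability of viscosity solutions, we only quote the textbook existence theorem for uniformly parabolic quasilinear equations \cite{LSU}.

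Several ingredients are borrowed. The reduction to smooth payoffs and the maximum principle bounds on $\bar F(\cdot,\dxx u)$, $\dxx u$ and $\dx u$ come from \cite{BLSZ}, after \cite{Lo}. The face-lift for gamma constraints is due to \cite{ST}. The function $\psi$ is built from a logarithmic cut-off in the manner of Yamada and Watanabe \cite{YW}, and large changes of drift are familiar from hedging under portfolio constraints \cite{CK}. Bounding $\dt u$ in terms of $u$, as we do in Section \ref{sec:general}, is a classical device for nonlinear diffusions, see \cite{LQ} for equations of the present type.

Read literally, the statement in \cite{BLSZ} is false, for two reasons which Example \ref{ex:counter} makes precise.

-- The regularity imposed on the controls excludes the hedges that are used in its proof. We prove the theorem for every class of bounded controls that contains these hedges.

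-- The replication claim needs a condition, (C1) below, which is used there without being listed. We add it for that claim only. The viscosity characterization is proved with no additional condition on the coefficients.

\medskip
Section \ref{sec:model} describes the model. Section \ref{sec:pde} contains the whole proof under the conditions (C1)--(C2) that are implicit in the argument of \cite{BLSZ}. Section \ref{sec:general} removes them from the viscosity characterization and gives the counterexamples.

\medskip
\noindent{\bf General notations.}
$W$ is a Brownian motion under $\bP$ and $(\Fc_s)$ is its augmented filtration. We write $\|\cdot\|$ for the sup norm and $a^-:=\max(-a,0)$. The spaces $C^{k+\alpha}_b$ and $C_b^\infty$ consist of functions whose derivatives of order at least one are bounded, the $k$-th one being uniformly $\alpha$-H\"older in the first case. A function $u$ on $[0,T]\times\R$ is \emph{regular} if $\dx^iu$, $1\le i\le4$, and $\dt\dx^iu$, $0\le i\le2$, are bounded and uniformly H\"older. The notation $(\cdot,\dxx u)\in K$ means that $(t,x,\dxx u(t,x))\in K$ for all $(t,x)$. Finally, $f_R$ is the convolution of $f$ with $j(\cdot/R)/R$, where $j$ is a smooth probability density supported in $[-1,1]$. If $f$ is uniformly continuous, then $|f(x)-f(x')|\le C(1+|x-x'|)$, so that
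\begin{equation}\label{eq:moll}
f_R\in C_b^\infty,\qquad \|f_R-f\|\le C(1+R),\qquad \|f_R''\|\le C(1+R)R^{-2}.
\end{equation}

\section{The market model}\label{sec:model}

Let $F:[0,T]\times\R^2\to\R\cup\{\infty\}$ be continuous, and set
\[
\Dc:=\{F<\infty\},\qquad \Dc_\eps:=\{F\le\eps^{-1}\},\qquad K_\eps:=\Dc_\eps\cap\{|z|\le\eps^{-1}\}.
\]
Every compact subset of $\Dc$ lies in some $K_\eps$. We are given $\mu:\Dc\times\R\to\R$, $\sigma:\Dc\to\R$ and $g:\R\to\R$. We assume that there are $\eps_\circ\in(0,1]$ and $L,M>0$ such that the following holds for all $\eps\in(0,\eps_\circ]$.
\begin{itemize}
\item[(A1)] $F(\cdot,0)=0$ and $\Dc=\{z<\bar\gamma(t,x)\}$, where $\bar\gamma$ is uniformly continuous or identically $+\infty$. Moreover, $\Dc_\eps=\{z\le\bar\gamma_\eps(t,x)\}$ for a continuous, possibly infinite, $\bar\gamma_\eps$, and $F$ is uniformly continuous on $\Dc_\eps$.
\item[(A2)] $\mu$ is Lipschitz on $K_\eps\times\R$, $\sigma$ is Lipschitz on $K_\eps$, and $\inf_{K_\eps}\sigma>0$.
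\item[(A3)] $\bar F\in C^1(\Dc)$ and $\inf_{K_\eps}\dz\bar F>0$. The derivative $\dt\bar F$ and the derivatives of $\bar F$ in $(x,z)$ of orders one to three are bounded on $K_\eps$.
\item[(A4)] $|\dt\bar F|\le L|\bar F|$ on $\Dc$, and $|\dxx\bar F(\cdot,z)|\le M|z|$ for $z\le0$.
\item[(A5)] $g$ is lower semicontinuous and bounded from below, and its face-lift
\[
\hat g:=\inf\{h\in C^2(\R):\ h\ge g,\ h''\le\bar\gamma(T,\cdot)\}
\]
is finite and uniformly continuous.
\end{itemize}
These are the standing assumptions of \cite{BLSZ}, without a few that we do not need. The uniform continuity of $\hat g$ is their condition on the face-lifts $\hat g^\eps$, read for $\hat g^0=\hat g$. From now on, $\eps\le\eps_\circ$.

\begin{lemma}\label{lem:K}
{\rm a.} There is $r_\eps\in(0,1]$ such that all points of $[0,T]\times\R^2$ within distance $r_\eps$ of $K_\eps$ belong to $K_{\eps/2}$. In particular, $\{|z|\le c\}\subset K_{\eps_\circ/2}$ and $\bar\gamma>c$, where $c:=r_{\eps_\circ}$.

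{\rm b.} $F$, $\bar F$ and $\sigma$ are bounded on $K_\eps$.
\end{lemma}

\begin{proof}
a. On a segment starting in $\Dc_\eps$, $F$ has to increase by $\eps^{-1}$ before the segment leaves $\Dc_{\eps/2}$. By uniform continuity on $\Dc_{\eps/2}$, this requires a minimal length.

b. The $z$-sections of $K_\eps$ are intervals of length at most $2/\eps$ containing $[-1,0]$, and $F=\bar F=0$ at $z=0$. Hence $F$ and $\bar F$ are bounded, by (A1) and (A3). So is $\sigma^2(\cdot,-1)=-2(F+\bar F)(\cdot,-1)$, and $\sigma$ is Lipschitz.
\end{proof}

Fix $(t,x)\in[0,T)\times\R$. A \emph{strategy} is a triple $\phi=(y,b,\gamma)$, with $y\in\R$ and $(b,\gamma)$ bounded and progressively measurable, for which \eqref{eq:dyn} has a solution on $[t,T]$ such that $(\cdot,X,\gamma)$ stays in some $K_\eps$. We abbreviate $\sigma(s,X_s,\gamma_s)$ to $\sigma_s$, or to $\sigma$. This process is bounded and bounded away from zero.

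If $u$ is regular and $(\cdot,\dxx u)\in K_\eps$, the \emph{delta-hedge} of $u$ is
\[
y=\dx u(t,x),\qquad \gamma=\dxx u(\cdot,X),\qquad b=\big[\dt\dx u+\tfrac12\sigma^2(\cdot,\dxx u)\,\dx^3u\big](\cdot,X).
\]
It is a strategy, because the resulting equation for $X$ has Lipschitz coefficients.

The admissible class $\Ac$ is \emph{any} set of strategies that contains the delta-hedges. The super-hedging price of a payoff $f$ is
\[
\vr[f](t,x):=\inf\{v\in\R:\ V_T\ge f(X_T)\text{ a.s. for some }\phi\in\Ac\},
\]
and $\vr:=\vr[g]$. Since $v$ enters $V$ additively,
\begin{equation}\label{eq:cash}
\vr[f_1]\le\vr[f_2]+\|f_1-f_2\|.
\end{equation}

\begin{remark}\label{rem:class}
In \cite{BLSZ}, $\gamma$ is an It\^o process. The processes $b$ and $\gamma$, and the two coefficients of $\gamma$, must be bounded and continuous, with an expected modulus of continuity at most $k\delta$ at scale $\delta$. The last condition forces $\gamma$ to have finite variation, and so rules out the delta-hedges used in \cite[Corollary 3.11]{BLSZ}. These hedges meet all the requirements if $k\delta$ is relaxed to $k\delta^\nu$ for some $\nu>0$ and $\mu$ is bounded in $x$. Otherwise the drift of $\gamma$ may grow linearly in $X$. Our definition covers any such repair, and the proof shows that $\vr$ does not depend on the choice.
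\end{remark}

\begin{lemma}\label{lem:gir}
Fix a strategy and a progressively measurable process $m$ with $|m_s|\le C(1+\sup_{[t,s]}|X|)$. There are $\bQ\sim\bP$ and a $\bQ$-Brownian motion $W^\bQ$ such that $dX=m\,ds+\sigma\,dW^\bQ$. Under $\bQ$, $\sup|X|$ and $\sup|Y|$ have moments of all orders.
\end{lemma}

\begin{proof}
By Gronwall's lemma, $\sup|X|\le C(1+\sup|\int\sigma dW|)$, which has a Gaussian tail. Thus $(m-\mu)/\sigma$ satisfies Novikov's condition on all sufficiently short intervals, and Girsanov's theorem applies \cite[Corollary 3.5.14]{KS}. The same bound on $\sup|X|$ holds with $W^\bQ$ in place of $W$, which gives the moments.
\end{proof}

\section{PDE characterization}\label{sec:pde}

Equation \eqref{eq:pde} comes from the following computation. Given a strategy and a regular function $\vp$, define the errors on the wealth, the delta and the gamma by
\[
Z:=V-\vp(\cdot,X),\qquad\Delta:=Y-\dx\vp(\cdot,X),\qquad\Gamma:=\gamma-\dxx\vp(\cdot,X).
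\]
It\^o's formula and the definition of $\bar F$ give
\begin{equation}\label{eq:err}
d\Delta=\Gamma\,dX+\tilde b\,ds,\qquad dZ=\Delta\,dX+\big(\tfrac12\sigma^2\Gamma-R\big)ds,
\end{equation}
where
\[
\tilde b:=b-\dt\dx\vp(\cdot,X)-\tfrac12\sigma^2\dx^3\vp(\cdot,X),\qquad R:=\dt\vp(\cdot,X)+\bar F(\cdot,X,\gamma).
\]
For the delta-hedge of $\vp$, we have $\Delta=\Gamma=0$ and
\begin{equation}\label{eq:hedge}
dZ=-\big[\dt\vp+\bar F(\cdot,\dxx\vp)\big](s,X_s)\,ds.
\end{equation}

A continuous function $u$ is a viscosity solution of \eqref{eq:pde} if the following holds for every smooth $\vp$. At a local minimum of $u-\vp$, $\dxx\vp\le\bar\gamma$ and $\dt\vp+\bar F(\cdot,\dxx\vp)\le0$. At a local maximum where $\dxx\vp<\bar\gamma$, $\dt\vp+\bar F(\cdot,\dxx\vp)\ge0$. Here $\bar F(\cdot,\bar\gamma)$ is the increasing limit of $\bar F(\cdot,z)$ as $z\uparrow\bar\gamma$, which makes $\bar F$ lower semicontinuous. As usual, this notion is stable under locally uniform limits \cite[Section 6]{CIL}.

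We shall refer to two further conditions.
\begin{itemize}
\item[(C1)] For each $A>0$, the set $\Dc\cap\{z\ge-A,\ \bar F\le A\}$ lies in some $K_\eps$.
\item[(C2)] For each $A>0$, the set $\{|z|\le A,\ z\le\bar\gamma-A^{-1}\}$ lies in some $K_\eps$.
\end{itemize}
Both hold in the model of \cite{BLZ2}. The first is the step from a bound on $\bar F(\cdot,\dxx u)$ to the admissibility of $\dxx u$ that is taken in \cite[Proposition 3.9]{BLSZ}, see also Remark \ref{rem:variant}. The second provides the uniform approximation of $\hat g$ that is used at the end of their proof.

\begin{theo}\label{thm:main}
Let {\rm(A1)--(A5)} hold.
\begin{itemize}
\item[\rm(i)] $\vr$ is a continuous viscosity solution of \eqref{eq:pde}, and $\vr(t',x')\to\hat g(x)$ as $t'\uparrow T$ and $x'\to x$, for all $x\in\R$.
\item[\rm(ii)] Assume also {\rm(C1)}, that $\hat g\in C_b^{4+\alpha}$ for some $\alpha\in(0,1)$, and that $(T,\cdot,\hat g'')\in K_\eps$ for some $\eps$. Then, for each $(t,x)\in[0,T)\times\R$, there is $\phi\in\Ac$ such that the wealth started from $v=\vr(t,x)$ satisfies $V_T=\hat g(X_T)$.
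\end{itemize}
\end{theo}

\subsection{A lower bound by verification}

The next result is the core of the proof.

\begin{prop}\label{prop:key}
Fix a strategy. Let $(Z,\Delta)$ solve \eqref{eq:err} on $[t,T]$, with constant initial values and bounded progressively measurable $\Gamma,\tilde b,R$. Assume that $R\ge-C\Gamma^-$ for some constant $C$. If $Z_T\ge0$ a.s., then $Z\ge0$ on $[t,T]$ a.s.
\end{prop}

\begin{proof}
Fix $\eta\in(0,1)$. The constant $C$ may change from line to line, but does not depend on $\eta$. Choose $\rho_0\in C^1(\R)$ with $-\eta\le\rho_0'\le0$, equal to $0$ on $[0,\infty)$ and to $1/\eta$ near $-\infty$. Set
\[
\rho(\xi):=\rho_0(\log|\xi|),\qquad\psi(\xi):=\int_0^\xi\xi'\rho(\xi')\,d\xi'.
\]
Then $\rho=1/\eta$ on some interval $[-\delta,\delta]$, and $\psi\in C^2(\R)$. Moreover, $\rho$ vanishes outside $[-1,1]$, and $0\le\rho(\xi)\le\eta\log(1/|\xi|)$ inside. Hence
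\[
0\le\psi\le\eta,\qquad|\psi'|\le\eta,\qquad\psi''=\rho+\xi\rho'\ge\rho-\eta.
\]
Let $\Xi:=Z-\psi(\Delta)$, and write $\rho$ for $\rho(\Delta)$. By It\^o's formula, $d\Xi=\theta\,dX+h\,ds$, with $\theta:=\Delta(1-\rho\Gamma)$ and
\begin{align*}
h&:=\tfrac12\sigma^2\Gamma-R-\psi'(\Delta)\tilde b-\tfrac12\psi''(\Delta)\sigma^2\Gamma^2\\
&\le\tfrac12\sigma^2\Gamma(1-\rho\Gamma)+C\Gamma^-+C\eta.
\end{align*}
If $|\Delta|\le\delta$, then $\rho=1/\eta$, and maximizing over $\Gamma$ gives
\[
h\le C|\Gamma|-\frac{\sigma^2\Gamma^2}{2\eta}+C\eta\le C\eta.
\]
If $|\Delta|>\delta$, we use $\Gamma^-\le|\Gamma|\,|1-\rho\Gamma|$, which holds because $\rho\ge0$, and get
\[
h\le C|1-\rho\Gamma|+C\eta\le C\delta^{-1}|\theta|+C\eta.
\]
In both cases, $h\le C_0\delta^{-1}|\theta|+C_0\eta$ with $C_0$ independent of $\eta$. Apply Lemma \ref{lem:gir} with $m:=-C_0\delta^{-1}\,{\rm sign}(\theta)$. Under $\bQ$, $\Delta$ has bounded coefficients, so $\theta$ is square integrable, and the drift of $\Xi$ is at most $C_0\eta$. Therefore, for $s\in[t,T]$,
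\[
Z_s\ge\Xi_s\ge\E^\bQ[\Xi_T\,|\,\Fc_s]-C_0\eta T\ge-\eta-C_0\eta T.
\]
Since $\bQ\sim\bP$, this holds $\bP$-a.s. It remains to let $\eta\to0$.
\end{proof}

\begin{cor}\label{cor:verif}
Let $u$ be regular, with $(\cdot,\dxx u)\in K_\eps$ and $\dt u+\bar F(\cdot,\dxx u)=0$. Then $\vr[u(T,\cdot)]=u$ on $[0,T)\times\R$, and the delta-hedge of $u$ replicates $u(T,\cdot)$ from this price.
\end{cor}

\begin{proof}
The replication follows from \eqref{eq:hedge}. Now take $\vp=u$ and any strategy. Then $R=\bar F(\cdot,X,\gamma)-\bar F(\cdot,X,\gamma-\Gamma)\ge-C\Gamma^-$, because $\bar F$ is increasing and Lipschitz in $z$ on each $K_{\eps'}$. If $V_T\ge u(T,X_T)$, Proposition \ref{prop:key} gives $v\ge u(t,x)$.
\end{proof}

\subsection{The face-lift}

\begin{prop}\label{prop:lift}
If a strategy satisfies $V_T\ge g(X_T)$ a.s., then $V_T\ge\hat g(X_T)$ a.s. Hence $\vr=\vr[\hat g]$ on $[0,T)\times\R$.
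\end{prop}

\begin{proof}
For some $\eps$, we have $\gamma\le\tilde\gamma(\cdot,X)$, where $\tilde\gamma:=\bar\gamma\wedge\eps^{-1}$ is bounded and uniformly continuous. Fix $a\in\R$ and $\tau=T-h\in(t,T)$. We push $X$ towards $a$ just before maturity. Let $\bQ$ be given by Lemma \ref{lem:gir} for the drift equal to $0$ before $\tau$ and to $m:=(a-X_\tau)/h$ after $\tau$. Write $\E_\tau$ for $\E^\bQ[\,\cdot\,|\Fc_\tau]$ and set $\ell_s:=X_\tau+m(s-\tau)$, so that $\ell_T=a$ and $\E_\tau[|X_s-\ell_s|^2]\le Ch$ on $[\tau,T]$. Below, $O(h)$ and $o(1)$ are uniform in $(s,\omega)$ as $h\to0$.

By Chebyshev's inequality, the regularity of $\tilde\gamma$ and (A5),
\[
\E_\tau[\gamma_s]\le\tilde\gamma(T,\ell_s)+o(1),\qquad\E_\tau[g(X_T)]\ge g(a)-o(1).
\]
Since $b$ and $F$ are bounded and $m$ is $\Fc_\tau$-measurable,
\begin{align*}
\E_\tau[Y_s]&=Y_\tau+m\int_\tau^s\E_\tau[\gamma_{s'}]\,ds'+O(h),\\
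\E_\tau[V_T]&=V_\tau+m\int_\tau^T\E_\tau[Y_s]\,ds+O(h).
\end{align*}
Combining these relations with $V_T\ge g(X_T)$, we obtain
\[
g(a)\le V_\tau+Y_\tau(a-X_\tau)+m^2\!\int_\tau^T(T-s)\tilde\gamma(T,\ell_s)\,ds+o(1)(1+|a-X_\tau|^2).
\]
Substitute $\xi=\ell_s$ in the integral and let $h\to0$ along a sequence. By continuity of the paths, $\bP$-a.s.,
\[
g(a)\le V_T+Y_T(a-X_T)+\int_{X_T}^a(a-\xi)\tilde\gamma(T,\xi)\,d\xi.
\]
Almost surely, this holds for all rational $a$, and then for all $a$ since $g$ is lower semicontinuous. The right-hand side is a $C^2$ function of $a$ with second derivative at most $\bar\gamma(T,\cdot)$. It therefore dominates $\hat g$, and we evaluate it at $a=X_T$.
\end{proof}

\subsection{Smooth solutions}\label{sec:smooth}

We use two classical facts. The first is the maximum principle.

\begin{lemma}\label{lem:mp}
Let $f\in C^{1,2}([t_0,t_1]\times\R)$ have linear growth, with $f(t_1,\cdot)\ge0$ and $\dt f+a\,\dxx f\le C(|f|+|\dx f|)$, where $0\le a\le C$. Then $f\ge0$.
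\end{lemma}

\begin{proof}
Otherwise, $f+\eta e^{5C(t_1-t)}(1+x^2)$ vanishes somewhere for small $\eta>0$. At a zero with the largest $t$, the first and second order conditions give $5C\le4C$.
\end{proof}

The second is the solvability of the Cauchy problem for uniformly parabolic quasilinear equations in divergence form, \cite[Chapter V, Theorem 8.1]{LSU}. We state the case we need, with time reversed. In the notation of that book, the flux is $a_1=p\,\dz H+\dx H$ and $a=0$.

\begin{theo}\label{thm:LSU}
Let $\beta\in(0,1)$ and $H:[0,T]\times\R^2\to\R$. Assume that $\inf\dz H>0$, and that the first and second derivatives of $H$ in $(x,z)$ are bounded, uniformly $\beta$-H\"older in $(x,z)$ and uniformly $\beta/2$-H\"older in $t$. For any bounded terminal value in $C_b^{2+\beta}$, the equation
\begin{equation}\label{eq:gamma}
\dt\zeta+\dxx\big[H(t,x,\zeta(t,x))\big]=0
\end{equation}
has a solution such that $\zeta$, $\dt\zeta$, $\dx\zeta$ and $\dxx\zeta$ are bounded and uniformly H\"older on $[0,T]\times\R$.
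\end{theo}

The function $\bar F$ may be singular and degenerate, so we truncate it. Fix $\eps\le\eps_\circ/2$ and set $\kappa_\eps:=\bar\gamma_\eps\wedge\eps^{-1}\ge c$. By Lemma \ref{lem:K}.a, mollifying $\kappa_{\eps/2}$ at a small scale gives a smooth $\kappa(t,x)$, with bounded derivatives, such that $\kappa_\eps\le\kappa\le\kappa_{\eps/4}$. Let $r:=r_{\eps/4}$, and let $p$ be smooth and convex, with $p=0$ on $(-\infty,0]$ and $p'=1$ on $[r,\infty)$. For $N\ge1$, set
\begin{equation}\label{eq:H}
\pi:=z-p(z-\kappa)+p(-\eps^{-1}-z),\qquad H:=\bar F(\cdot,\pi)+N(z-\pi).
\end{equation}
Then $-\eps^{-1}-r\le\pi\le\kappa+r$, so that $(\cdot,\pi)\in K_{\eps/8}$, and $0\le\dz\pi\le1$. The functions $H$ and $\bar F$ agree on $K_\eps$, together with their derivatives. By (A3),
\[
\dz H=\dz\bar F(\cdot,\pi)\,\dz\pi+N(1-\dz\pi)
\]
is bounded away from zero, and $\dt H$ and the derivatives of $H$ in $(x,z)$ of orders one to three are bounded. The first and second derivatives in $(x,z)$ are then $1/3$-H\"older in $t$, as one sees by comparing them with difference quotients of step $|t-t'|^{1/3}$. Thus Theorem \ref{thm:LSU} applies for $\beta\le2/3$.

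\begin{prop}\label{prop:smooth}
Let $\Phi\in C_b^{4+\alpha}$ satisfy $(T,\cdot,\Phi'')\in K_\eps$ and $A_\Phi:=\|\Phi''\|e^{MT}\le\eps^{-1}$.

{\rm a.} There is a regular $u$ with $\dt u+H(\cdot,\dxx u)=0$, $u(T,\cdot)=\Phi$ and $\dxx u\ge-A_\Phi$.

{\rm b.} If {\rm(C1)} holds and $\eps$ is small enough, then $(\cdot,\dxx u)\in K_\eps$. In particular, $\dt u+\bar F(\cdot,\dxx u)=0$.
\end{prop}

\begin{proof}
a. Let $\zeta$ solve \eqref{eq:gamma} with $\zeta(T,\cdot)=\Phi''$, and set
\[
w:=H(\cdot,\zeta),\qquad u(t,x):=\Phi(x)+\int_t^Tw(s,x)\,ds.
\]
Since $\dxx w=-\dt\zeta$, we have $\dxx u=\zeta$. Hence $u$ is regular and solves the equation. With $\Lc:=\dt+\dz H(\cdot,\zeta)\,\dxx$, the chain rule gives
\begin{equation}\label{eq:lin}
\Lc w=(\dt H)(\cdot,\zeta),\qquad\big|\Lc\zeta+(\dxx H)(\cdot,\zeta)\big|\le C|\dx\zeta|.
\end{equation}
Let $\underline\zeta(t):=-\|\Phi''\|e^{M(T-t)}$. As $(\cdot,\underline\zeta)\in K_\eps$, (A4) gives $|(\dxx H)(\cdot,\underline\zeta)|\le M|\underline\zeta|=\dt\underline\zeta$. Moreover, $\dxx H$ is Lipschitz in $z$. So $f:=\zeta-\underline\zeta$ satisfies $\Lc f\le C(|f|+|\dx f|)$, and $f\ge0$ by Lemma \ref{lem:mp}.

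b. Let $B:=\|\bar F(T,\cdot,\Phi'')\|$. By (C1), we can take $\eps$ so small that
\[
\Dc\cap\{z\ge-A_\Phi,\ \bar F\le Be^{LT}\}\subset K_{2\eps}.
\]
Let $t^*$ be the smallest time such that $(\cdot,\zeta)\in K_\eps$ on $[t^*,T]\times\R$. On this strip, $w=\bar F(\cdot,\zeta)$, and $|\Lc w|\le L|w|$ by \eqref{eq:lin} and (A4). Lemma \ref{lem:mp}, applied to $Be^{L(T-t)}-w$, gives $w\le Be^{LT}$ there. Hence $(\cdot,\zeta)\in K_{2\eps}$ on the strip. Since $\zeta$ is uniformly continuous, Lemma \ref{lem:K}.a shows that $t^*=0$.
\end{proof}

\begin{remark}\label{rem:variant}
In \cite[Proposition 3.9]{BLSZ}, the barrier argument is also used to bound $\dxx u$ from above, which requires $|\dxx\bar F|\le M|z|$ on all of $\Dc$. Under that assumption, \eqref{eq:lin} and Lemma \ref{lem:mp} give $\zeta\le A_\Phi$ on $[t^*,T]\times\R$. Part b and Theorem \ref{thm:main}(ii) then hold with $|z|\le A$ in place of $z\ge-A$ in (C1).
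\end{remark}

\subsection{Perfect hedging and passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Apply Proposition \ref{prop:smooth} to $\Phi=\hat g$, and then Corollary \ref{cor:verif}. The delta-hedge of $u$ replicates $\hat g$ from $u=\vr[\hat g]$, and $\vr[\hat g]=\vr$ by Proposition \ref{prop:lift}.
\end{proof}

For (i), we approximate $\hat g$ by smooth payoffs.

\begin{lemma}\label{lem:approx}
Let $t_0\in[0,T]$, and let $f$ be uniformly continuous, with $f''\le\bar\gamma(t_0,\cdot)$ in the sense of distributions. For each $\eta>0$, there are $\Phi\in C_b^\infty$ and $A>0$ such that $f\le\Phi\le f+\eta$ and
\begin{equation}\label{eq:strict}
|\Phi'|+|\Phi''|\le A,\qquad\Phi''\le\bar\gamma(t_0,\cdot)-A^{-1}.
\end{equation}
The constant $A$ depends on $(t_0,f)$ only through the modulus of continuity of $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:moll}, we can fix $R$ such that $|f_R''|\le c/2$. Then $f_R''\le\bar\gamma-c/2$. Choose $\lambda\in(0,1)$ with $\lambda\|f_R-f\|\le\eta/4$. Then choose $\delta>0$ with $\|f_\delta-f\|\le\eta/4$ and $f_\delta''\le\bar\gamma(t_0,\cdot)+\lambda c/4$, using the uniform continuity of $f$ and $\bar\gamma$. The function $\Phi:=(1-\lambda)f_\delta+\lambda f_R+\eta/2$ satisfies $f\le\Phi\le f+\eta$ and $\Phi''\le\bar\gamma(t_0,\cdot)-\lambda c/4$.
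\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) under (C1)--(C2)]
If $\bar\gamma$ is finite, subtracting a second primitive of $\bar\gamma(T,\cdot)$ from $\hat g$ leaves an infimum of concave functions. So $\hat g''\le\bar\gamma(T,\cdot)$ in all cases, and Lemma \ref{lem:approx} applies to $\hat g$. By Proposition \ref{prop:lift} and \eqref{eq:cash}, $\vr$ is a uniform limit of prices $\vr[\Phi]$, where $\Phi\in C_b^\infty$ satisfies \eqref{eq:strict} with $t_0=T$ and converges uniformly to $\hat g$. By stability, it suffices to prove the following for each such $\Phi$:
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{$\vr[\Phi]$, extended by $\Phi$ at $T$, is continuous on $[0,T]\times\R$}\\
\text{and is a viscosity solution of \eqref{eq:pde}.}
\end{gathered}
\end{equation}
Up to here, (C1) and (C2) have not been used. By (C2), $(T,\cdot,\Phi'')$ lies in some $K_\eps$. By (C1), Proposition \ref{prop:smooth} and Corollary \ref{cor:verif}, $\vr[\Phi]$ is then a regular classical solution, which proves \eqref{eq:claim}.
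\end{proof}

\section{The case of an active constraint}\label{sec:general}

We now prove \eqref{eq:claim} without (C1) and (C2). The constraint $\dxx\vr\le\bar\gamma$ may then be active and a classical solution need not exist, so this case is not reached by the argument of \cite{BLSZ}. We replace (C1) by taking $N$ large in \eqref{eq:H}, and (C2) by flattening the payoff at infinity.

\begin{prop}\label{prop:pen}
The function $u$ of Proposition \ref{prop:smooth}.a satisfies $\|\dx u\|\le\|\Phi'\|$. For $N$ large enough, $(\cdot,\dxx u)\in K_{\eps/8}$ and $\dt u+\bar F(\cdot,\dxx u)\le0$.
\end{prop}

\begin{proof}
We keep the notation $\zeta,w,\Lc$. Since $H(\cdot,0)=0$, we have $|\Lc\dx u|=|(\dx H)(\cdot,\zeta)|\le C|\dxx u|$. Lemma \ref{lem:mp}, applied to $\|\Phi'\|\pm\dx u$, gives the first claim.

From now on, the constants do not depend on $N$. For $z\ge-\eps^{-1}$, we have $H=G+Np(z-\kappa)$ with $G:=\bar F(\cdot,\pi)$. The functions $G$, $\dt G$, $\dz G$ and $z\,\dz G$ are bounded, the last one because $\dz\pi=0$ for large $|z|$. By \eqref{eq:moll}, there is a smooth $\Psi$ with $\Phi-\Psi$ bounded and $|\Psi''|\le c/2$. Evaluate $p$ and $p'$ at $\zeta-\kappa$. Then $p\le(\zeta-\kappa)p'$ by convexity, and $\kappa\ge c$. Hence, recalling \eqref{eq:lin},
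\begin{align*}
\Lc w&=\dt G-Np'\,\dt\kappa\ge-C-CNp',\\
\Lc(u-\Psi)&=-G+\dz G\,(\zeta-\Psi'')+N\big[p'(\zeta-\Psi'')-p\big]\ge-C+\tfrac c2Np'.
\end{align*}
So $q:=w+2Cc^{-1}(u-\Psi)$ satisfies $\Lc q\ge-C'$. Also $q(T,\cdot)\le C'$, since $w(T,\cdot)=\bar F(T,\cdot,\Phi'')$. By Lemma \ref{lem:mp}, $q\le C'(1+T)$. On the other hand, $w\ge G$ is bounded from below, and therefore so is $u-\Psi=\Phi-\Psi+\int_\cdot^Tw\,ds$. It follows that $Np(\zeta-\kappa)=w-G\le C''$.

As $p(r)>0$, this gives $\zeta\le\kappa+r$ for large $N$, and so $(\cdot,\zeta)\in K_{\eps/8}$. Finally, $\zeta\ge\pi(\cdot,\zeta)$, so that $H(\cdot,\zeta)\ge\bar F(\cdot,\zeta)$ as soon as $N\ge\sup_{K_{\eps/8}}\dz\bar F$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $\Phi\in C_b^\infty$ satisfy \eqref{eq:strict}. There is $A'$, depending only on $A$, with the following property. For each $n\ge A'$, there is $\Phi_n\in C_b^\infty$ such that
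\[
\Phi\le\Phi_n\le\Phi+A'|x|/n,\qquad|\Phi_n'|+|\Phi_n''|\le A',\qquad(t_0,\cdot,\Phi_n'')\in K_{\eps_n},
\]
where $\eps_n$ depends only on $A$ and $n$.
\end{lemma}

\begin{proof}
Adding a constant to a mollification of $\Phi$, we get $\Psi$ with $0\le\Psi-\Phi\le C$, $|\Psi'|\le A$ and $|\Psi''|\le c/2$. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Set $\Phi_n:=\Phi+\vartheta(\cdot/n)(\Psi-\Phi)$. The first two properties are clear. Up to $O(1/n)$, $\Phi_n''$ is a convex combination of $\Phi''$ and $\Psi''$. Hence $\Phi_n''\le\bar\gamma(t_0,\cdot)-1/A'$ for $n\ge A'$, if $A'$ is large. For $|x|\le2n$, the point $(t_0,x,\Phi_n''(x))$ thus lies in a compact subset of $\Dc$ determined by $A'$ and $n$. For $|x|>2n$, it lies in $\{|z|\le c\}\subset K_{\eps_\circ/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) in the general case]
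We prove \eqref{eq:claim}. Take $(\Phi_n,\eps_n)$ from Lemma \ref{lem:cut} with $t_0=T$, and decrease $\eps_n$ so that $\eps_n\to0$ and Proposition \ref{prop:smooth}.a applies. Let $H_n$ and $u_n$ be the corresponding functions, with $N$ chosen for each $n$ as in Proposition \ref{prop:pen}. Then $H_n=\bar F$ on $K_{\eps_n}$, $|\dx u_n|\le A'$ and $\dxx u_n\ge-A'e^{MT}$.

\smallskip
\emph{Step 1: $u_n\to\vr[\Phi]$ pointwise on $[0,T)\times\R$.} By \eqref{eq:hedge}, the delta-hedge of $u_n$ super-hedges $\Phi_n\ge\Phi$ from $u_n$. Thus $u_n\ge\vr[\Phi]$.

Conversely, consider a strategy with values in $K_\eps$ that super-hedges $\Phi$ from $(t,x,v)$. Set $\chi(x):=\sqrt{1+x^2}$, $\lambda_n:=A'/n$, $C_\eps:=\sup_{K_{\eps/2}}\dz\bar F$ and
\[
\vp(s,\cdot):=u_n(s,\cdot)-\lambda_n\chi-C_\eps\lambda_n(T-s).
\]
Then $\vp(T,\cdot)\le\Phi$. Take $n$ such that $\lambda_n\le r_\eps$ and $\eps_n\le\eps/2$. Since $0\le\chi''\le1$, we have on $K_\eps$
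\[
\dt\vp+\bar F(\cdot,z)\ge H_n(\cdot,z+\lambda_n\chi'')-H_n(\cdot,\dxx u_n)\ge-\|\dz H_n\|\,(z-\dxx\vp)^-.
\]
Proposition \ref{prop:key} gives $v\ge\vp(t,x)$. Therefore $v\ge\limsup_nu_n(t,x)$.

\smallskip
\emph{Step 2: the convergence is locally uniform.} We check equicontinuity in time. First, $-\dt u_n\ge\bar F(\cdot,-A'e^{MT})\ge-C$. Next, fix $\eta>0$ and $t_0\in(0,T]$. Lemmas \ref{lem:approx} and \ref{lem:cut}, applied to the $A'$-Lipschitz function $u_n(t_0,\cdot)$, give $\Theta\in C_b^\infty$ with
\[
u_n(t_0,\cdot)\le\Theta\le u_n(t_0,\cdot)+\eta(1+|x|),\qquad(t_0,\cdot,\Theta'')\in K_\eps,
\]
where $\eps$ depends on $\eta$, but not on $n$ or $t_0$. For $0\le t_0-t\le r_\eps$ and $\eps_n\le\eps/2$, we have $H_n(t,\cdot,\Theta'')\le C_\eta:=\sup_{K_{\eps/2}}\bar F$. Hence $f:=\Theta+C_\eta(t_0-t)-u_n$ satisfies $\dt f+a\,\dxx f\le0$ for these $t$, where $a$ is a difference quotient of $H_n$ in $z$. By Lemma \ref{lem:mp},
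\[
-C(t_0-t)\le u_n(t,x)-u_n(t_0,x)\le\eta(1+|x|)+C_\eta(t_0-t).
\]
So $(u_n)$ is equicontinuous on compact subsets of $[0,T]\times\R$. As $\Phi_n\to\Phi$, the continuity in \eqref{eq:claim} follows.

\smallskip
\emph{Step 3: the equation.} Let $\vp$ be smooth, and let $\vr[\Phi]-\vp$ have a local extremum at $P\in[0,T)\times\R$, which we may assume to be strict. Then $u_n-\vp$ has an extremum of the same kind at points $P_n\to P$.

In the case of a minimum, we have at $P_n$
\[
\dxx\vp\le\dxx u_n<\bar\gamma,\qquad\dt\vp+\bar F(\cdot,\dxx\vp)\le\dt u_n+\bar F(\cdot,\dxx u_n)\le0.
\]
In the case of a maximum with $\dxx\vp(P)<\bar\gamma(P)$, we have $-A'e^{MT}\le\dxx u_n\le\dxx\vp$ at $P_n$. For large $n$, the points $(P_n,\dxx u_n(P_n))$ thus lie in a fixed compact subset of $\Dc$, on which $H_n=\bar F$. So, at $P_n$,
\[
\dt\vp+\bar F(\cdot,\dxx\vp)\ge\dt u_n+\bar F(\cdot,\dxx u_n)=0.
\]
In both cases, we conclude by letting $n\to\infty$.
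\end{proof}

We end by showing that the two corrections announced in the introduction cannot be avoided.

\begin{example}\label{ex:counter}
Let $T=1$, $g(x)=\cos x$ and $u(t,x):=e^{(t-1)/2}\cos x$. Consider any model with $\bar F=z/2$, and a strategy such that $V_T=g(X_T)$. With $\vp=u$ in \eqref{eq:err}, we have $R=\Gamma/2$. Proposition \ref{prop:key} then applies both to $(Z,\Delta)$ and to $(-Z,-\Delta)$, so that $Z=0$. It follows that $\Delta=0$, and then that $\gamma=\dxx u(\cdot,X)$ almost everywhere.

\smallskip
a. Take $F=0$, $\sigma=1$ and $\bar\gamma=\infty$, so that (C1) holds and $\hat g=g$. The only possible gamma has nonzero quadratic variation. If $\mu=x$, its drift $X\dx^3u(\cdot,X)$ is also unbounded. Replication is thus impossible within the literal class of \cite{BLSZ}, recall Remark \ref{rem:class}.

\smallskip
b. Take $\mu=0$, $\bar\gamma(t,x)=t+\frac12$ and, for $z<\bar\gamma$,
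\[
\sigma^2=1+\frac{(z^+)^2}{\bar\gamma-z},\qquad F=\frac{(z^+)^3}{2(\bar\gamma-z)}.
\]
All the assumptions listed in \cite{BLSZ} hold, $\hat g=g$, and $(T,\cdot,g'')$ lies in some $K_\eps$. But $\dxx u(0,\pi)=e^{-1/2}>\bar\gamma(0,\pi)$, so no strategy replicates $\hat g$ from $(t,x)=(0,\pi)$. Hence (C1) cannot be dropped from Theorem \ref{thm:main}(ii), although (i) holds.
\end{example}

\end{document}
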